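\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}

\title{Tight Bounds for Packing Hypercubes into a Box:\\ Moser's Problem in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Moser's packing problem in $d$ dimensions. It asks for the least number $V(d)$ such that every family of hypercubes of total volume $1$ has an axis-parallel packing into some box of volume $V(d)$. Meir and Moser (1968) proved $V(d)\le 2^{d-1}$, and a halving argument gives $V(d)=O(2^{d/2})$. To our knowledge, no exponential lower bound was known.

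We determine $V(d)$ up to an absolute constant factor:
\[
V(d)=\Theta\big(c^{d}/d^{\gamma}\big),\qquad c=1.3656\ldots,\quad \gamma=0.7572\ldots,
\]
where $c$ and $\gamma$ have closed forms in $\log_2 3$. If a single box must serve all families, as in the problem that Kleitman and Krieger solved in the plane, we show that the answer is $\Theta(c^d)$. The main ingredient is a box with staggered side lengths, in which linearly many size classes can each use half of their capacity at the same time. We also show that the required volume remains exponential when the hypercubes may be rotated.
\end{abstract}

\section{Introduction}

How much space must be wasted when hypercubes of arbitrary sizes are packed into a box? Let $\mathcal I$ be a finite or countable family of $d$-dimensional hypercubes, called \emph{items}, of total volume at most $1$. A \emph{packing} of $\mathcal I$ into a box places the items inside it with disjoint interiors and with edges parallel to those of the box. We consider two quantities.
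\begin{itemize}
\item $V(d)$ is the infimum of all $v$ such that every such family can be packed into some box of volume at most $v$. Here the box may depend on the family.
\item $U(d)$ is the infimum of the volumes of \emph{universal} boxes, that is, of boxes into which every such family can be packed.
\end{itemize}
Clearly $V(d)\le U(d)$.

Moser \cite{Moser} asked for $V(2)$ in 1966. Moon and Moser \cite{MoonMoser} proved $1.2<V(2)\le2$. Novotn\'y \cite{Novotny} raised the lower bound to $(2+\sqrt3)/3$, and the best upper bound is $1.37$, due to Hougardy \cite{Hougardy} and Ilhan (see \cite{Neuwohner}). Kleitman and Krieger \cite{KK} found the optimal universal rectangle, which has area $4/\sqrt6$. Their result was extended to infinite families by Zernisch (see again \cite{Neuwohner}).

For general $d$, Meir and Moser \cite{MeirMoser} showed that a hypercube of volume $2^{d-1}$ is universal. No smaller hypercube is, as two equal items show. Later work on $V(d)$ has dealt mostly with small dimensions or with families of a few items; see \cite{AB} and the survey \cite{BSA}. A better general bound follows from the \emph{bricks} that Januszewski and Lassak \cite{JL} used for online packing. A brick has sides proportional to $1,2^{1/d},\dots,2^{(d-1)/d}$, so it splits into two similar bricks. Every item fits into a brick of such a hierarchy whose volume is at most $2^{(d+1)/2}$ times its own, and this gives $U(d)=O(2^{d/2})$. We know of no better asymptotic upper bound, and of no exponential lower bound for $V(d)$.

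There are two obstacles to a tight bound. First, a lower bound has to rule out every choice of $d$ side lengths. Second, a near-optimal box has room for only constant-factor losses. The items with sides between $1/2$ and $1$ already span about $d$ classes of different volume, and giving each class its own part of the box loses a factor of order $d$.

\subsection{Our Contributions}

We settle both problems up to absolute constant factors. Throughout, $\log$ denotes the logarithm to base $2$. Let
\begin{equation}\label{eq:constants}
\begin{gathered}
\lambda=\log\tfrac32=0.58496\ldots,\qquad \alpha=1-\lambda=\log\tfrac43=0.41503\ldots,\\
\beta=\frac{1-\alpha^2\lambda}{2}=0.44961\ldots,\qquad c=2^\beta=1.3656\ldots,\qquad \gamma=1-\alpha\lambda=0.75721\ldots.
\end{gathered}
\end{equation}
We prove that there is an absolute constant $K$ such that, for all $d\ge2$,
\[
\frac16\cdot\frac{c^d}{d^\gamma}\le V(d)\le K\,\frac{c^d}{d^\gamma}
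\qquad\text{and}\qquad
\frac12\,c^d\le U(d)\le K\,c^d
\]
(Theorems~\ref{thm:upper} and~\ref{thm:lower}). Thus seeing the family before choosing the box saves a factor $\Theta(d^\gamma)$. For large $d$, our universal box can even be filled online. We do not optimize $K$, and our results give no new bound in small dimensions.

We explain the intuition for the universal box. About $2^{td}$ items of side $2^{-t}$ have total volume $1$. So the number of such items that fit must double whenever $t$ grows by $1/d$. A side of length $2^{1-t}$ goes from holding one item to holding two at ``time'' $t$. A brick meets the demand by letting one new side double at each step. However, a side that doubled at time $t$ gains a third position at time $t+\lambda$. From time $\lambda$ on, these third positions supply a fraction $\lambda$ of the demand, and new sides need to double only at rate $\alpha$. As a result, about $\alpha\lambda d$ sides can keep length $1$, and the volume drops from about $2^{d/2}$ to $2^{\beta d}$. Items of side at most $1/2$ turn out to have exponentially more room than they need.

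A single family cannot give volume $1$ to each of the $d$ size classes. Adjusting the sides to the actual volumes of the classes saves the factor $d^\gamma$.

To avoid losing a factor of $d$, we let the classes share the box. We push the last position in each coordinate against the far wall. A slot of a smaller class is then disjoint from all slots of a larger class as soon as it takes the last position in one suitable coordinate. We adapt this idea, and the union bound that goes with it, from Kohayakawa, Miyazawa and Wakabayashi \cite{KMW}. They used it to pack $\Omega(d/\log d)$ classes of sides $(1+\varepsilon)/k$ into a unit hypercube. In our box, the number of suitable coordinates grows linearly with the distance between two classes. The union bound is therefore a geometric series, and $\Omega(d)$ classes fit together.

For the lower bound, we average the counting constraints of all size classes with a two-step weight function. We show that no side, of any length, contributes more to this average than the logarithm of its length. Finally, an entropy argument shows that volume at least $1.01^d/3$ is needed even if items may be rotated (Theorem~\ref{thm:rot}).

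\subsection{Related Work}

Neuwohner \cite{Neuwohner} reduced the planar problem to families with a bounded number of squares. Januszewski and Lassak \cite{JL} proved that the Meir--Moser bound for a hypercube container is attainable online when $d\ge5$. For online bounded-space bin packing of hypercubes, the optimal ratio is $\Theta(d/\log d)$ by results of Epstein and van Stee \cite{EvS} and of \cite{KMW}. We pack small items with the shelf technique of Baker and Schwarz \cite{BS}.

\subsection{Overview of the Paper}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:upper} constructs the box and packs it, and Section~\ref{sec:lower} proves the lower bounds. The shelf packing and the proof of the bound with rotations are in the appendices.

\section{Notations and Preliminaries}\label{sec:prelim}

All constants hidden in $O(\cdot)$ are absolute. We write $z_+=\max(z,0)$ and fix $\eta=0.03$. For a box $B=\prod_{i=1}^d[0,L_i]$ and $s>0$, the \emph{capacity} of $B$ at side $s$ is
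\[
M_B(s)=\prod_{i=1}^d\floor{L_i/s}.
\]

\begin{lemma}\label{lem:capacity}
At most $M_B(s)$ hypercubes of side at least $s$ can be packed into $B$.
\end{lemma}
\begin{proof}
Regard each packed hypercube as a product of half-open intervals $(a_i,b_i]$. These sets are pairwise disjoint, and each contains a point of $s\mathbb Z^d$. The set $\prod_i(0,L_i]$ contains exactly $M_B(s)$ such points.
\end{proof}

For $z\ge0$, define
\begin{equation}\label{eq:g}
g(z)=\log\floor{2^z}=\sum_{k\ge2}\log\frac{k}{k-1}\cdot\mathbf 1[z\ge\log k].
\end{equation}
The first three jumps of $g$ are at $1$, $1+\lambda$ and $2$, and their heights are $1$, $\lambda$ and $\alpha$. We always have $g(z)\le z$. For $z\ge\log3$ we also have $g(z)\ge z-\alpha$, because $y/\floor y<4/3$ for $y\ge3$. If the sides of $B$ are $L_i=2^{x_i}\ge1$, then
\begin{equation}\label{eq:logs}
\log\vol(B)=\sum_i x_i
\qquad\text{and}\qquad
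\log M_B(2^{-t})=\sum_i g(x_i+t)\quad(t\ge0).
\end{equation}

Let $s_j=2^{-j/d}$. For $0\le j\le d-1$, an item belongs to \emph{class} $j$ if its side lies in $(s_{j+1},s_j]$. These items are \emph{large}. Items of side at most $1/2$ are \emph{small}. In a family of total volume at most $1$, every item is large or small.

A packing is \emph{online} if each item is placed irrevocably before the next one is revealed. The following lemma is proved in Appendix~\ref{app:shelf}.

\begin{lemma}\label{lem:shelf}
Let $B=Q\times[0,1]$ be a box with $M_B(s)\ge2^{\eta d}s^{-d}$ for all $0<s\le1/2$. Then every sequence of small items of total volume at most $1$ can be packed online into $Q\times[0,26]$.
\end{lemma}

The box that we construct depends on a slowly varying upper bound on the volumes of the classes.

\begin{definition}
A \emph{profile} is a sequence $u=(u_0,\dots,u_{d-1})$ such that $u_0=1$, $1/d\le u_j\le1$ for all $j$, and $|\log u_j-\log u_{j-1}|\le1/10$ for $1\le j\le d-1$.
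\end{definition}

Finally, we define weights $y_0,\dots,y_{d-1}$ by $y_j=\alpha/d$ for $j<\floor{\alpha d}$ and $y_j=1/d$ otherwise. Direct summation gives
\begin{equation}\label{eq:y}
\sum_j y_j=1-\alpha\lambda+O(1/d)=\gamma+O(1/d),\qquad
\sum_j jy_j=\frac d2-\frac{\lambda\alpha^2d}{2}+O(1)=\beta d+O(1).
\end{equation}

\section{Upper Bound}\label{sec:upper}

\subsection{Structure of a Nearly Optimal Box}

We first describe a box of which a constant number of copies will suffice. A \emph{slot} is an axis-parallel hypercube inside the box that is reserved for one item.

\begin{theorem}\label{thm:structure}
There is an absolute constant $d_0$ such that, for every $d\ge d_0$ and every profile $u$, there is a box $B=Q\times[0,1]$ with the following properties.
\begin{enumerate}[(i)]
\item $\log\vol(B)=\beta d+\sum_j y_j\log u_j+O(1)$.
\item For every $r\in\{0,\dots,47\}$, there is a set of slots in $B$ with pairwise disjoint interiors that contains at least $2^ju_j/6$ slots of side $s_j$ for each class $j\equiv r\pmod{48}$.
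\item $M_B(s)\ge2^{\eta d}s^{-d}$ for all $0<s\le1/2$.
\end{enumerate}
\end{theorem}

We choose the side lengths in Section~\ref{sec:sides}, place the slots in Section~\ref{sec:slots}, and bound the capacity for small items in Section~\ref{sec:small}.

\subsubsection{Choosing the Side Lengths}\label{sec:sides}

Let $f(j)=j+\log u_j$ for $0\le j\le d-1$, and let $f(j)=0$ for $j<0$. Then $f(0)=0$ and $f(j)=j_++O(\log d)$. Moreover, $f(j)-f(j-1)\in[0.9,1.1]$ for $1\le j\le d-1$. Put $\ell=\ceil{\lambda d}$, and note that $2\ell>d$ and $d-\ell=\floor{\alpha d}$. For integers $j\le d-1$, define
\[
a(j)=f(j)-\lambda f(j-\ell),\qquad A(j)=\floor{a(j)}.
\]
We have $A(j)=0$ for $j\le0$. For $1\le j\le d-1$ we have $a(j)-a(j-1)\ge0.9-1.1\lambda>1/4$. Hence $A$ is nondecreasing, and
\begin{equation}\label{eq:growth}
A(j+4)\ge A(j)+1\qquad(0\le j\le d-5).
\end{equation}
The estimate for $f$ also gives, uniformly for $\tau\in[0,1)$,
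\begin{equation}\label{eq:A}
A(\floor{\tau d})=d\big(\tau-\lambda(\tau-\lambda)_+\big)+O(\log d).
\end{equation}
In particular $A(d-1)=\gamma d+O(\log d)$, which is less than $d$ if $d_0$ is large enough.

We give each coordinate an \emph{index} in $\{1,\dots,d\}$. For $1\le p\le d-1$, exactly $A(p)-A(p-1)$ coordinates get index $p$. The remaining ones, including the last coordinate, get index $d$. In a coordinate of index $p$, the box $B$ has side length
\[
2s_p=2^{1-p/d}.
\]
Thus $B$ has the form $Q\times[0,1]$. For every $j\le d-1$, exactly $A(j)$ coordinates have index at most $j$.

\begin{lemma}\label{lem:volume}
$\log\vol(B)=\beta d+\sum_j y_j\log u_j+O(1)$.
\end{lemma}
\begin{proof}
A coordinate of index $p$ contributes $(d-p)/d$ to $\log\vol(B)$. It is counted by $A(j)$ for exactly $d-p$ values of $j\in\{0,\dots,d-1\}$. Therefore
\begin{align*}
\log\vol(B)=\frac1d\sum_{j=0}^{d-1}A(j)
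&=\frac1d\sum_{j=0}^{d-1}f(j)-\frac\lambda d\sum_{j=0}^{d-\ell-1}f(j)+O(1)\\
&=\sum_{j=0}^{d-1}y_j\,(j+\log u_j)+O(1).
\end{align*}
The claim follows from \eqref{eq:y}.
\end{proof}

\begin{lemma}\label{lem:large}
Let $j$ be a class. In a coordinate of index $p$,
\[
\floor{2s_p/s_j}=\begin{cases}1&\text{if }p>j,\\ 2&\text{if }j-\ell<p\le j,\\ 3&\text{if }p\le j-\ell.\end{cases}
\]
Moreover, $M_B(s_j)\ge2^ju_j/3$.
\end{lemma}
\begin{proof}
The ratio $2s_p/s_j=2^{1+(j-p)/d}$ lies in $[1,4)$. It is at least $2$ exactly when $p\le j$, and at least $3$ exactly when $j-p\ge\lambda d$. This proves the first claim. Since $j-2\ell<0$, we have $a(j-\ell)=f(j-\ell)$, and so
\[
\log M_B(s_j)=A(j)+\lambda A(j-\ell)\ge a(j)+\lambda a(j-\ell)-(1+\lambda)=f(j)-\log3.\qedhere
\]
\end{proof}

\subsubsection{Packing Many Classes at Once}\label{sec:slots}

Fix a class $j$. Consider a coordinate with side length $L$, and let $q=\floor{L/s_j}$. We define $q$ \emph{positions} for class $j$ in this coordinate. If $q=1$, the only position is $[0,s_j]$. If $q\ge2$, the positions are the intervals $[(k-1)s_j,ks_j]$ for $1\le k\le q-1$, together with the \emph{last position} $[L-s_j,L]$.

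A \emph{$j$-slot} is a product of positions, one from each coordinate. There are $M_B(s_j)$ such slots, and their interiors are pairwise disjoint. Slots of different classes may overlap. The next lemma gives a condition under which they do not.

\begin{lemma}\label{lem:separate}
Let $i<j$ be classes, and consider a coordinate whose index $p$ satisfies $i<p\le i+(j-i)/4$. Then class $j$ has two or three positions in this coordinate. A $j$-slot that uses the last one is interior-disjoint from every $i$-slot.
\end{lemma}
\begin{proof}
We have $i<p\le j$. By Lemma~\ref{lem:large}, class $j$ has two or three positions in this coordinate, and class $i$ has only the position $[0,s_i]$. It remains to show that $s_i+s_j\le2s_p$.

Let $D=(j-i)/d\in(0,1)$. By convexity, $2^{-D}\le1-D/2$. Also $2^{-z}\ge1-z$ for $z\ge0$. Hence
\[
\frac{s_i+s_j}{2s_i}=\frac{1+2^{-D}}2\le1-\frac D4\le2^{-D/4}\le\frac{s_p}{s_i}.\qedhere
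\]
\end{proof}

\begin{lemma}\label{lem:mix}
For every $r\in\{0,\dots,47\}$, one can select at least half of the $j$-slots for each class $j\equiv r\pmod{48}$ so that all selected slots have pairwise disjoint interiors.
\end{lemma}
\begin{proof}
Let $j\equiv r\pmod{48}$, and let $i=j-48m\ge0$ with $m\ge1$. Let $P(i,j)$ be the set of coordinates whose index lies in $(i,i+12m]$. Lemma~\ref{lem:separate} applies to each of them, and by \eqref{eq:growth},
\[
|P(i,j)|=A(i+12m)-A(i)\ge3m.
\]
Select a $j$-slot if, for every such $i$, it uses the last position in at least one coordinate of $P(i,j)$. By Lemma~\ref{lem:separate}, selected slots of different classes have disjoint interiors.

A uniformly random $j$-slot chooses its positions independently. In each coordinate of $P(i,j)$ it takes the last position with probability at least $1/3$. So the probability that it is not selected is at most
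\[
\sum_{m\ge1}\Big(\frac23\Big)^{3m}=\frac8{19}<\frac12.\qedhere
\]
\end{proof}

\subsubsection{Room for the Small Items}\label{sec:small}

\begin{lemma}\label{lem:small}
If $d_0$ is large enough, then $\log M_B(2^{-t})\ge d(t+\eta)$ for all $t\ge1$.
\end{lemma}
\begin{proof}
We use \eqref{eq:logs}, where $x_i=1-p/d\ge0$ for a coordinate of index $p$.

First let $t\ge\log3$. Then $g(x_i+t)\ge x_i+t-\alpha$ for all $i$. Since $u_j\ge1/d$, Lemma~\ref{lem:volume} gives $\log\vol(B)\ge\beta d-O(\log d)$. Hence
\[
\log M_B(2^{-t})\ge d(t+\beta-\alpha)-O(\log d),
\]
and $\beta-\alpha>0.034$.

Now let $t=1+\theta$ with $0\le\theta<\lambda$. Every coordinate has $x_i+t\ge1$. A coordinate of index $p$ has $x_i+t\ge1+\lambda$ if $p\le(\alpha+\theta)d$, and it has $x_i+t\ge2$ if $p\le\theta d$. By \eqref{eq:g},
\[
\log M_B(2^{-t})\ge d+\lambda A\big(\floor{(\alpha+\theta)d}\big)+\alpha A\big(\floor{\theta d}\big).
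\]
As $\alpha<\lambda$, we have $(\alpha+\theta-\lambda)_+\le\theta$. So by \eqref{eq:A}, the two values of $A$ are at least $d(\alpha+\alpha\theta)-O(\log d)$ and $d\theta-O(\log d)$, respectively. Using $1-\alpha-\alpha\lambda=\lambda^2$, we obtain
\[
\log M_B(2^{-t})\ge d\big(t+\alpha\lambda-\lambda^2\theta\big)-O(\log d),
\]
and $\alpha\lambda-\lambda^2\theta\ge\alpha\lambda-\lambda^3>0.042$.

In both cases the error term is uniform in $t$ and $u$. Since $\eta=0.03$, the claim holds for all large $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Property (i) is Lemma~\ref{lem:volume}. Property (ii) follows from Lemmas~\ref{lem:large} and~\ref{lem:mix}. Property (iii) is Lemma~\ref{lem:small}.
\end{proof}

\subsection{Algorithm}

We now choose the profile and pack the items.

\begin{theorem}\label{thm:upper}
We have $V(d)=O(c^d/d^\gamma)$ and $U(d)=O(c^d)$. Moreover, for $d\ge d_0$ there is a box of volume $O(c^d)$ into which every sequence of hypercubes of total volume at most $1$ can be packed online.
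\end{theorem}
\begin{proof}
For $d<d_0$, the bound $2^{d-1}$ of Meir and Moser \cite{MeirMoser} suffices. So let $d\ge d_0$. Let $\mathcal I$ have total volume at most $1$, and let $v_j$ be the total volume of its items of class $j$.

Suppose that $u$ is a profile with $u_j\ge v_j$ for all $j$, and let $B=Q\times[0,1]$ be the box from Theorem~\ref{thm:structure}. We claim that $\mathcal I$ can be packed into $Q\times[0,602]$, which has volume $602\vol(B)$.

An item of class $j$ has volume more than $2^{-j-1}$, so there are at most $2^{j+1}u_j$ such items. For each of the $48$ residues $r$, take $12$ copies of $B$, each with the slots of property (ii). This provides at least $2^{j+1}u_j$ slots of side $s_j$ for every class $j$. Stack these $576$ copies along the last coordinate, and put each large item into a free slot of its class. By property (iii) and Lemma~\ref{lem:shelf}, the small items fit into an additional height of $26$. This proves the claim. Once $u$ is fixed, the packing is online.

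The constant profile $u_j=1$ works for every family. By property (i), it gives $\vol(B)=O(c^d)$. This proves the bound on $U(d)$ and the online statement.

For the bound on $V(d)$, take
\[
u_j=\max\Big\{\frac1d,\ 2^{-j/10},\ \max_i\, v_i\,2^{-|i-j|/10}\Big\}.
\]
Then $u_0=1$, $1/d\le u_j\le1$ and $u_j\ge v_j$. Each positive term in the maximum changes by a factor of at most $2^{1/10}$ between consecutive values of $j$, and hence so does $u_j$. Thus $u$ is a profile. Since $\sum_iv_i\le1$,
\[
\sum_ju_j\le1+\frac1{1-2^{-1/10}}+\frac{1+2^{-1/10}}{1-2^{-1/10}}<45.
\]
Now use $y_j\le1/d$, the inequality $0\le\log z\le z$ for $z\ge1$, and \eqref{eq:y}:
\[
\sum_jy_j\log u_j=\sum_jy_j\log(du_j)-\log d\sum_jy_j\le\sum_ju_j-\gamma\log d+O(1).
\]
By property (i), $\log\vol(B)\le\beta d-\gamma\log d+O(1)$.
\end{proof}

\section{Lower Bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
For every $d\ge2$, we have $V(d)\ge c^d/(6d^\gamma)$ and $U(d)\ge c^d/2$.
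\end{theorem}

The proof uses a continuous version of the weights $y_j$. Let $\varphi(t)=\alpha$ for $0\le t<\alpha$, let $\varphi(t)=1$ for $\alpha\le t<1$, and let $\varphi(t)=0$ for all other real $t$. Then
\begin{equation}\label{eq:phi}
\int\varphi(t)\,dt=\alpha^2+\lambda=\gamma,\qquad
\int t\,\varphi(t)\,dt=\frac{\alpha^3}2+\frac{1-\alpha^2}2=\beta.
\end{equation}
The weighted contribution of a side of length $2^x$ to the capacities is
\[
H(x)=\int_0^1g(x+t)\,\varphi(t)\,dt.
\]

\begin{lemma}\label{lem:dual}
$H(x)\le x$ for all $x\ge0$.
\end{lemma}
\begin{proof}
For $x\ge2$, the inequality $g(z)\le z$ and \eqref{eq:phi} give $H(x)\le\gamma x+\beta$. This is at most $x$, because $(1-\gamma)x\ge2\alpha\lambda>0.48>\beta$.

Now consider $x\in[0,2]$. We have $H(0)=0$. By \eqref{eq:g}, the function $H$ is continuous and piecewise linear, and outside finitely many points,
\[
H'(x)=\sum_{k\ge2}\log\frac k{k-1}\cdot\varphi(\log k-x).
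\]
Only integers $k$ with $2^x<k<2^{x+1}$ contribute. The term of $k$ carries the factor $\alpha$ if $k<\frac43\cdot2^x$, and a factor of at most $1$ otherwise. This gives the following bounds.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|l}
\text{range of }2^x&\text{possible }k&\text{factor }\alpha\text{ for}&\text{upper bound on }H'(x)\\ \hline
(1,\,3/2)&2&&1\\
(3/2,\,2)&2,3&k=2&\alpha+\lambda=1\\
(2,\,5/2)&3,4&&\lambda+\alpha=1\\
(5/2,\,3)&3,4,5&k=3&\alpha\lambda+\log(5/3)<0.243+0.737<1\\
(3,\,4)&4,5,6,7&k=4&\alpha^2+\log(7/4)<0.173+0.808<1
\end{array}
\]
So $H'\le1$ almost everywhere on $[0,2]$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:average}
Let $\rho>0$, and let $B$ be a box with $M_B(2^{-t})\ge\rho\,2^{td}$ for all $t\in[0,1)$. Then $\vol(B)\ge\rho^\gamma c^d$.
\end{lemma}
\begin{proof}
Since $M_B(1)>0$, the sides of $B$ can be written as $2^{x_i}$ with $x_i\ge0$. By Lemma~\ref{lem:dual}, \eqref{eq:logs} and \eqref{eq:phi},
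\begin{align*}
\log\vol(B)=\sum_ix_i\ge\sum_iH(x_i)&=\int_0^1\log M_B(2^{-t})\,\varphi(t)\,dt\\
&\ge\int_0^1(td+\log\rho)\,\varphi(t)\,dt=\beta d+\gamma\log\rho.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
A universal box $B$ holds $\floor{2^{td}}\ge2^{td}/2$ items of side $2^{-t}$, for every $t\ge0$. Lemmas~\ref{lem:capacity} and~\ref{lem:average} give $\vol(B)\ge2^{-\gamma}c^d\ge c^d/2$.

For $V(d)$, take $\ceil{2^j/d}$ items of side $s_j$ for each $j\in\{0,\dots,d-1\}$. Their total volume is at most $\sum_j(1/d+2^{-j})<3$. Suppose that they are packed into a box $B$. Let $t\in[0,1)$ and $j=\floor{td}$. Then $s_j\ge2^{-t}$, so Lemma~\ref{lem:capacity} gives
\[
M_B(2^{-t})\ge\frac{2^j}{d}\ge\frac{2^{td}}{2d}.
\]
By Lemma~\ref{lem:average}, $\vol(B)\ge c^d/(2d)^\gamma$. Scaling the family to total volume $1$ divides all volumes by less than $3$. Hence $V(d)\ge c^d/(6d^\gamma)$.
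\end{proof}

Lemma~\ref{lem:capacity} fails when items may be rotated. The next theorem, proved in Appendix~\ref{app:proofs}, shows that rotations cannot remove the exponential growth.

\begin{theorem}\label{thm:rot}
For every $d\ge2$, there is a finite family of hypercubes of total volume $1$ that cannot be packed into any box of volume less than $1.01^d/3$, even if arbitrary rigid motions are allowed.
\end{theorem}

\section{Conclusion}

We have determined the order of magnitude of both versions of Moser's problem in high dimensions. The worst-case volume is $\Theta(c^d/d^\gamma)$ when the box is chosen for the family, and $\Theta(c^d)$ when it is chosen in advance.

Our constant factors are far apart, and we do not know whether $V(d)\,d^\gamma/c^d$ or $U(d)/c^d$ converges. The exact value of $V(2)$ also remains open. With arbitrary rotations, Theorems~\ref{thm:upper} and~\ref{thm:rot} place the base of the exponential growth between $1.01$ and $c$, and it would be interesting to determine it.

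\appendix

\section{Shelf Packing}\label{app:shelf}

\begin{proof}[Proof of Lemma~\ref{lem:shelf}]
Let $h_r=2^{-1-\eta r}$ for $r\ge0$. A small item has \emph{type} $r$ if its side lies in $(h_{r+1},h_r]$. A \emph{shelf} of type $r$ is a translate of $Q\times[0,h_r]$, equipped with a grid of cells of side $h_r$. Its number of cells is
\[
\frac{M_B(h_r)}{\floor{1/h_r}}\ge h_rM_B(h_r)\ge2^{\eta d}h_r^{1-d}.
\]
We put an arriving item of type $r$ into a free cell of a shelf of type $r$. If there is none, we first open a new shelf of that type on top of the existing shelves.

An item of type $r$ has volume more than $h_{r+1}^d=2^{-\eta d}h_r^d$. So the items in a full shelf of type $r$ have total volume at least $h_r$, and the full shelves have total height at most $1$. At any time, at most one shelf of each type is not full. The total height is therefore at most
\[
1+\sum_{r\ge0}h_r=1+\frac{1}{2(1-2^{-0.03})}<26.\qedhere
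\]
\end{proof}

\section{Omitted Proofs}\label{app:proofs}

\subsection{Proof of Theorem~\ref{thm:rot}}

We use differential entropy $h$ with natural logarithms, and two standard facts \cite{CT}. First, $h(X_1,\dots,X_d)\le\sum_ih(X_i)$. Second, if $Z$ takes values in an interval $I$ and $\psi$ is bounded and measurable, then
\[
h(Z)\le\mathbb E\,\psi(Z)+\ln\int_Ie^{-\psi(z)}\,dz.
\]

Take one unit hypercube and $\ceil{(4/3)^d}$ hypercubes of side $s=3/4$. Their total volume is less than $3$. Suppose that they are packed by rigid motions into $B=\prod_i[-L_i/2,L_i/2]$. A hypercube has width at least its side length in every direction, so $L_i\ge1$ for all $i$.

Let $X$ be uniformly distributed on the union of the hypercubes of side $s$. This union has volume at least $1$, so
\begin{equation}\label{eq:entropy}
0\le h(X)\le\sum_ih(X_i).
\end{equation}
We claim that, for every $i$,
\begin{equation}\label{eq:coordinate}
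h(X_i)\le1.16\ln L_i-\frac1{70}.
\end{equation}
If $L_i>1.1$, this follows from $h(X_i)\le\ln L_i$ and $0.16\ln1.1>1/70$.

So let $L_i\le1.1$. Put $Z=X_i/L_i\in[-1/2,1/2]$ and $r=s/L_i\in[15/22,3/4]$. A uniform point in a hypercube of side $s$ has covariance matrix $s^2/12$ times the identity, whatever the orientation. The centre of each packed hypercube of side $s$ has $i$th coordinate at most $(L_i-s)/2$ in absolute value. Hence
\[
\mathbb EZ^2\le\frac{r^2}{12}+\frac{(1-r)^2}4=\frac1{12}-\Delta,
\qquad\text{where }\Delta=\frac{(1-r)(2r-1)}6.
\]
The function $\Delta$ is concave in $r$, and checking the two endpoints gives $\Delta>0.019$.

Apply the second fact with $\psi(z)=\tau z^2$ and $\tau=80\Delta$. Since $e^{-w}\le1-w+w^2/2$ for $w\ge0$, we have
\[
\ln\int_{-1/2}^{1/2}e^{-\tau z^2}\,dz\le-\frac\tau{12}+\frac{\tau^2}{160}.
\]
It follows that
\[
h(Z)\le-\tau\Delta+\frac{\tau^2}{160}=-40\Delta^2<-\frac1{70}.
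\]
As $h(X_i)=h(Z)+\ln L_i$ and $\ln L_i\ge0$, this proves \eqref{eq:coordinate}.

Summing \eqref{eq:coordinate} over $i$ and using \eqref{eq:entropy}, we get $\ln\vol(B)\ge d/81.2>d\ln1.01$. Scaling the family to total volume $1$ divides all volumes by less than $3$, which proves the theorem. \qed

\end{document}
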